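\documentclass[10pt,twocolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=0.85in]{geometry}
\newcommand{\tab}{\hspace{.12in}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{The Randomness Recycler: A Short Proof by Counting Heads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fill and Huber showed how to draw an exact sample from the hard core
model, on a graph with $n$ vertices and maximum degree $\Delta$, in
expected time $O(n)$ when the fugacity is below $4/(3\Delta-4)$. Their
algorithm, the randomness recycler, is interruptible and reads each
random bit once. We give a short and complete proof of this theorem.
It rests on one identity: the number of heads tossed so far is the size
of the current independent set plus twice the number of rejections.
The identity bounds the length of a run. Since a run can be undone step
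by step, it also gives the exact law of the output. No acceptance
ratios, potential functions, or martingale stopping theorems are needed.
The same argument recovers the bound of Fill and Huber for the random
cluster model.
\end{abstract}

\section{Introduction}

A Markov chain run for a fixed number of steps usually gives a sample
that is only approximately right. Perfect sampling methods such as
coupling from the past~\cite{PW} remove the error at the price of a
random running time. Two further properties are desirable. An algorithm
is \emph{interruptible} if its number of steps is independent of its
output, so that a long run can be abandoned without bias~\cite{Fill}.
It is \emph{read-once} if it never returns to random bits it has already
used~\cite{Wilson}.

The randomness recycler (RR) of Fill and Huber~\cite{FH} has both
properties. Their main result is that it samples weighted independent
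sets exactly, in linear expected time, when $\lambda<4/(3\Delta-4)$.

Their proof has two separate halves. Correctness is derived from a
general theory of acceptance ratios, which covers the steps that add a
vertex. The check for rejection steps is omitted there; general
treatments appear in \cite[Ch.~8]{Book} and~\cite{BH}. The running time
is first bounded for $\lambda<1/(2\Delta-1)$ by a drift estimate and
martingale stopping. Three refinements then give the full range. The
unprocessed part of the graph is kept connected, neighbors are searched
from a random starting point, and the potential function receives a
second term whose coefficient is optimized.

Here both halves come from counting heads. Every head either creates a
member of the independent set or destroys one, so at most half of the
heads cause rejections. This bounds the running time. The same count
gives the probability of a run, and correctness follows for acceptances
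and rejections at once. Connectivity plays no role: it is enough to keep
the waiting vertices on a stack.

Several ingredients are borrowed. The basic step, the savings from a
randomized search and from a waiting neighbor, and hence the constant
$4/3$, are due to Fill and Huber. Our count of heads does the work of
their refined potential. A depth-first order in which heads cancel in
pairs occurs in Huber's backbone method~\cite{PRAR}. Recovering the
tosses from a log and the final state is Moser's entropy compression
idea~\cite{Moser}, and Jerrum~\cite{Jerrum} proves partial rejection
sampling correct by a related argument about transcripts. Our
contribution is the short proof obtained by using one identity for both
purposes.

Section~\ref{sec:wis} gives the algorithm and its running time
(Theorem~\ref{thm:time}), and Section~\ref{sec:back} proves that it is
exact and interruptible (Theorem~\ref{thm:exact}). These two theorems
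make up the main result. Section~\ref{sec:app} treats the random cluster
model, and Section~\ref{sec:conc} summarizes.

\section{Weighted Independent Sets}
\label{sec:wis}

Let $G=(V,E)$ have $n$ vertices and maximum degree $\Delta\ge1$, and fix
a fugacity $\lambda>0$. The \emph{hard core model} $\pi$ gives each
independent set $x\subseteq V$ probability proportional to
$\lambda^{|x|}$. The algorithm uses a coin that shows heads with
probability
\[
p=\lambda/(1+\lambda).
\]
It maintains a set $S$ of vertices and an independent set
$X\subseteq S$. The vertices outside $S$ wait on a stack.

\begin{center}
\small
\begin{tabular}{|l|}
\hline
{\bf Randomness Recycler with a Stack}\\[4pt]
{\bf Set} $S\leftarrow\emptyset$, $X\leftarrow\emptyset$; push every vertex\\
{\bf While} $S\ne V$\\
\tab {\bf Let} $v$ be the top vertex of the stack\\
\tab {\bf List} the neighbors of $v$ in $S$, in increasing\\
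\tab\tab or decreasing order according to a fair bit\\
\tab {\bf Toss} the coin\\
\tab {\bf If} tails\\
\tab\tab {\bf Pop} $v$ and add it to $S$\\
\tab {\bf Else if} no listed vertex is in $X$\\
\tab\tab {\bf Pop} $v$ and add it to $S$ and to $X$\\
\tab {\bf Else}\\
\tab\tab {\bf Let} $w$ be the first listed vertex in $X$\\
\tab\tab {\bf Delete} $w$ from $X$\\
\tab\tab {\bf Move} the list, up to and including $w$,\\
\tab\tab\tab from $S$ to the stack\\
\tab\tab {\bf Move} the neighbors of $w$ that are\\
\tab\tab\tab still in $S$ to the stack\\
{\bf Output} $X$\\
\hline
\end{tabular}
\end{center}

(Orders refer to a fixed numbering of $V$, and vertices moved together
are pushed in increasing order.) One pass through the loop is a
\emph{step}. It is an \emph{acceptance} if $v$ is popped, and otherwise
a \emph{rejection at~$w$}. In a rejection, $w$ is the only member of $X$
to leave $S$, so $X$ remains an independent subset of $S$. Let $T$ be
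the number of steps. It is finite almost surely, since $n$ tails in a
row end the run. The algorithm is plainly read-once.

Suppose that at some moment there have been $H$ heads and $R$
rejections. Then $R$ of the heads have each deleted a vertex from $X$,
and the other $H-R$ have each added one. Therefore
\begin{equation}\label{eq:heads}
H=|X|+2R.
\end{equation}

\begin{thm}\label{thm:time}
Suppose that $(3\Delta-4)\lambda<4$, or equivalently that
$\gamma:=1-3\Delta p/4$ is positive. Then
\[
E\,T\le(1+\lambda/2)\,n/\gamma .
\]
\end{thm}

\begin{proof}
Fix $t$ and stop after $\tau=\min(T,t)$ steps. Whether a step is taken
is settled before its coin is tossed, so $E\,H=p\,E\,\tau$.
By~\eqref{eq:heads},
\begin{equation}\label{eq:rej}
E\,R\le \tfrac12\,p\,E\,\tau .
\end{equation}

Let $L$ be the sum, over all rejections, of the position of $w$ in the
list. The acceptances add $\tau-R$ vertices to $S$. The rejections
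remove $L$ listed vertices and at most $(\Delta-1)R$ others, because the
neighbor $v$ of $w$ is not in $S$. Since $|S|\le n$,
\begin{equation}\label{eq:steps}
\tau\le n+\Delta R+L .
\end{equation}

It remains to bound $L$. Whether a step is a rejection does not depend
on its fair bit. In a list of length $d$, the two possible positions of
any given member of $X$ add up to $d+1$. So a rejection adds at most
$(d+1)/2$ to $L$ on average. A vertex that returns to the stack is
placed above one of its neighbors, namely $v$ or $w$. Hence
$d\le\Delta-1$ unless the top vertex has never been popped, in which
case $d\le\Delta$. Any tail pops the top vertex, so the expected number
of rejections a vertex suffers before its first pop is at most
$p+p^2+\cdots=\lambda$. Thus
\[
E\,L\le\tfrac12\Delta\,E\,R+\tfrac12\lambda n .
\]
With \eqref{eq:rej} and \eqref{eq:steps}, this gives
\[
E\,\tau\le(1+\lambda/2)\,n+\tfrac34\Delta p\,E\,\tau .
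\]
Rearrange and let $t\to\infty$.
\end{proof}

The list need only be formed after a head. Given sorted adjacency lists,
a tail then costs $O(1)$ operations and a head costs $O(\Delta)$. Since
$\Delta p<4/3$, the expected total work is $O(E\,T)$.

The \emph{basic algorithm} of~\cite{FH} is the one above with two
changes: the list is always increasing, and $v$ may be any vertex
outside $S$, chosen without looking at the independent sets. Theorem~1
of~\cite{FH} gives $E\,T\le n/\gamma_0$ for it, together with a tail
bound, when $\gamma_0:=1-2\Delta p$ is positive. Both follow from the
same count, the first with about twice the range of $\lambda$.

\begin{cor}\label{cor:basic}
For the basic algorithm, $E\,T\le n/(1-\Delta p)$ whenever
$(\Delta-1)\lambda<1$. If $\gamma_0>0$, then also
\[
P(T\ge 2mn/\gamma_0)\le2^{-m},\qquad m=1,2,\ldots.
\]
\end{cor}

\begin{proof}
Inequalities \eqref{eq:rej} and \eqref{eq:steps} use neither the stack
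nor the fair bits. With $L\le\Delta R$ they give
$E\,\tau\le n+\Delta p\,E\,\tau$, which proves the first claim.

Starting from any state, \eqref{eq:steps} and $R\le H$ still hold, so
the expected remaining time is at most $n/\gamma_0$. By Markov's
inequality, the run outlasts each successive block of
$\lceil2n/\gamma_0\rceil-1$ steps with conditional probability at most
$1/2$. If $T\ge2mn/\gamma_0$, it has outlasted $m$ blocks.
\end{proof}

\subsection{Other approaches}

Bounding chains give perfect samples in expected time $O(n\ln n)$ for
$\lambda<2/(\Delta-2)$~\cite{Huber00}. Linear expected time is achieved
by partial rejection sampling for
$\lambda\le1/(2\sqrt e\,\Delta-1)$~\cite{GJL}, and Huber reports it for
partially recursive acceptance rejection when
$\lambda<1.13/(\Delta-2)$~\cite{PRAR}.

The recursive sampler of Anand and Jerrum~\cite{AJ} has a very short
branching process analysis for $\lambda<1/(\Delta-1)$. That range is
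smaller than the one in Theorem~\ref{thm:time}. The sampler is also not
interruptible, since a call that returns without consulting its
unassigned neighbors always reports a vacant vertex.

Davies and Tan~\cite{DT} recently obtained linear expected time for
every fixed rational $\lambda$ below the tree uniqueness threshold,
which is asymptotic to $e/\Delta$. This range is much larger than ours.
Their proof uses contraction of the tree recursion and randomized Taylor
expansions, and their theorem does not assert interruptibility.

\section{Running the Recycler Backwards}
\label{sec:back}

This section applies to both algorithms and to every $\lambda>0$. The
\emph{log} of a run records, for each step, the vertex $v$, its list,
and either ``acceptance'' or ``rejection at $w$.'' It does not say which
acceptances came from heads. The log is only a device for the proof and
is never stored.

Condition on all randomness other than the coin tosses, that is, on the
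fair bits or on any random numbers used to choose $v$. The log so far
then determines $S$, the next vertex $v$, and its list. (For the basic
algorithm, this is the precise meaning of choosing $v$ without looking
at the independent sets.)

\begin{lem}\label{lem:undo}
Let $h$ be a possible log of $t$ steps, ending with the set $S$. For
every independent set $x\subseteq S$, exactly one sequence of $t$ tosses
produces the log $h$ and leaves $X=x$.
\end{lem}

\begin{proof}
Use induction on $t$, the case $t=0$ being trivial. Let $S'$ be the set
before the last step. It suffices to show that exactly one pair,
consisting of an independent set $x'\subseteq S'$ and a toss, produces
the last entry of $h$ and leaves $X=x$.

If that entry accepts $v$, the only candidate is $x'=x\setminus\{v\}$,
with heads if $v\in x$ and tails otherwise. It works, because when
$v\in x$ no neighbor of $v$ lies in $x'$.

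If that entry is a rejection at $w$, the only candidate is
$x'=x\cup\{w\}$, with heads. This set is independent because $S$
contains no neighbor of $w$. Its first listed member is $w$ because $S$
contains no vertex listed before $w$. So it works too.
\end{proof}

\begin{thm}\label{thm:exact}
The output has distribution $\pi$ and is independent of $T$.
\end{thm}

\begin{proof}
Let $h$ be a possible log of $t$ steps and $r$ rejections that ends with
$S=V$, and let $x$ be any independent set. By~\eqref{eq:heads}, the
sequence of tosses in Lemma~\ref{lem:undo} has $|x|+2r$ heads. Hence
\[
P(\text{log } h,\ \text{output } x)
 =\frac{\lambda^{2r}}{(1+\lambda)^t}\,\lambda^{|x|}.
\]
The first factor does not depend on $x$, so given the log the output has
distribution $\pi$. The log determines $T$. Averaging over the logs of
length $t$, and over the randomness on which we conditioned, gives
$P(T=t,\ \text{output } x)=P(T=t)\,\pi(x)$.
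\end{proof}

This completes the proof of the main result. It did not need the general
acceptance rule of \cite[Theorem~2]{FH}, but that rule can be read in
the same way. Suppose that, given the log, a coloring has law $\mu$, and
that recoloring $v$ should produce the law $\mu'$. The log fixes the old
color of $v$, so each new coloring $y$ has one predecessor $x$. The rule
proposes $y$ with some probability $g(x,y)$ and accepts it with
probability $\mu'(y)/[M\mu(x)g(x,y)]$, where $M$ is a finite constant
that makes all these ratios at most~$1$. The chance of accepting $y$ is
then $\mu'(y)/M$, as required. This calculation is Fill and Huber's own.
The point of Lemma~\ref{lem:undo} is that rejections have unique
predecessors as well.

\section{Applications}
\label{sec:app}

\paragraph{The random cluster model}
Let $\Delta\ge2$, $0<p<1$, and $q>1$. This model gives each set
$x\subseteq E$ probability proportional to
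\[
W(x)=\bigl(p/(1-p)\bigr)^{|x|}q^{c(x)},
\]
where $c(x)$ counts the components of $(V,x)$. Using a second potential
function, and resampling a spanning tree after each rejection, Fill and
Huber \cite[Theorem~4]{FH} obtain $O(|E|)$ expected steps when
\[
p<\frac{a+b-\sqrt{(a+b)^2-4ab}}{2ab},
\]
where $a=\Delta-1$ and $b=1-1/q$. Since $a>b$, this says simply that
$p<1/(\Delta-1)$. With a stack, their basic step reaches this range
without the spanning tree.

Now $X\subseteq S\subseteq E$, both sets start empty, and the stack
holds $E\setminus S$. Each edge on the stack has a marked endpoint,
initially arbitrary. Let $e=\{v,w\}$ be the top edge, with $w$ marked,
and toss a coin with heads probability $p$.
\begin{itemize}
\item On tails, pop $e$ and add it to $S$.
\item On heads, pop $e$ and add it to $S$ and $X$ with probability $1$
if $v$ and $w$ are connected in $(V,X)$, and with probability $1/q$ if
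they are not.
\item In the remaining case, \emph{reject}. Let $C$ be the component of
$w$ in $(V,X)$. Visit its vertices in a fixed breadth-first order from
$w$. At each vertex $u$, move the edges of $S$ at $u$ to the stack, mark
their endpoint $u$, and delete them from $X$ if present.
\end{itemize}
An edge that returns to the stack lies above another edge at its marked
endpoint $u$. That edge is $e$ if $u=w$, and otherwise the edge by which
the search reached $u$.

\begin{thm}\label{thm:rc}
The output has the random cluster distribution and is independent of the
number of steps $T$. If $p<1/(\Delta-1)$, then
\[
E\,T\le\frac{|E|}{(1-p)\,\bigl(1-(\Delta-1)p\bigr)} .
\]
\end{thm}

\begin{proof}
Let the log record which steps are rejections and, for each of them, the
component $C$ together with its edge set $K\subseteq X$. The log
determines $S$ and the stack. We claim that, given the log, $X$ has law
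proportional to $W$ on the subsets of $S$. This holds at the start, and
we undo one step. After an acceptance, $x$ has the single predecessor
$x'=x\setminus\{e\}$. Whether or not $e\in x$, the weight $W(x')$ times
the transition probability equals $(1-p)W(x)$. After a rejection, no
edge of $S$ meets $C$, so each $x\subseteq S$ has the single predecessor
$x\cup K$. The transition probability is $p(1-1/q)$, and
$W(x\cup K)/W(x)$ does not depend on $x$. This proves the claim, and the
first assertion follows as in Theorem~\ref{thm:exact}.

For the running time, stop after $\tau=\min(T,t)$ steps, with $H$ heads.
Consider a rejection in which $C$ has $k$ vertices. It uses one head and
deletes at least $k-1$ edges from $X$, each added by an earlier head.
Summing over rejections gives $\sum k\le H$.

At most $k\Delta-(k-1)$ edges of $G$ meet $C$. One of them is $e$, and
if $e$ has been popped before, another lies below it on the stack. So
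the rejection removes at most $k(\Delta-1)-1$ edges from $S$, or one
more if $e$ has never been popped. Let $R_0$ count rejections of the
latter kind. Every acceptance adds an edge to $S$, and so
\[
\tau\le|E|+(\Delta-1)H+R_0 .
\]
As before, $E\,H=p\,E\,\tau$ and $E\,R_0\le|E|\,p/(1-p)$. Take
expectations, rearrange, and let $t\to\infty$.
\end{proof}

\section{Conclusion}
\label{sec:conc}

The theorem of Fill and Huber on independent sets follows from two
elementary facts: every step can be undone from the log, and every
rejection consumes two heads. Together they give exact, interruptible
samples in linear expected time throughout the range
$\lambda<4/(3\Delta-4)$. The same reasoning covers the random cluster
model for $p<1/(\Delta-1)$.

We have not enlarged either of these ranges, and we have not treated the
bounds for the Ising model and for colorings that are stated without
proof in~\cite{FH}. It would be interesting to know whether an equally
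short argument can reach $\lambda<2/(\Delta-2)$, the range that Fill and
Huber hoped their method would attain.

\begin{thebibliography}{99}
\small

\bibitem{AJ} K.~Anand and M.~Jerrum.
Perfect sampling in infinite spin systems via strong spatial mixing.
\emph{SIAM J. Comput.}, 51:1280--1295, 2022.

\bibitem{BH} K.~Bhandari and M.~Huber.
Proper colorings of a graph in linear time using a number of colors
linear in the maximum degree of the graph. arXiv:2512.24522.

\bibitem{DT} E.~Davies and B.~Tan.
Perfect marginal sampling throughout strict tree uniqueness.
arXiv:2612.19537, 2026.

\bibitem{Fill} J.~A. Fill.
An interruptible algorithm for perfect sampling via Markov chains.
\emph{Ann. Appl. Probab.}, 8:131--162, 1998.

\bibitem{FH} J.~A. Fill and M.~Huber.
The randomness recycler: a new technique for perfect sampling.
In \emph{Proc. 41st FOCS}, pages 503--511, 2000. arXiv:math/0009242.

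\bibitem{GJL} H.~Guo, M.~Jerrum, and J.~Liu.
Uniform sampling through the Lov\'asz local lemma.
\emph{J. ACM}, 66(3), 2019. arXiv:1611.01647.

\bibitem{Huber00} M.~Huber.
A faster method for sampling independent sets.
In \emph{Proc. 11th SODA}, pages 624--626, 2000.

\bibitem{Book} M.~Huber.
\emph{Perfect Simulation}. CRC Press, 2016.

\bibitem{PRAR} M.~Huber.
Partially recursive acceptance rejection. arXiv:1701.00821, 2017.

\bibitem{Jerrum} M.~Jerrum.
Fundamentals of partial rejection sampling. arXiv:2106.07744, 2021.

\bibitem{Moser} R.~A. Moser.
A constructive proof of the Lov\'asz local lemma.
In \emph{Proc. 41st STOC}, pages 343--350, 2009.

\bibitem{PW} J.~G. Propp and D.~B. Wilson.
Exact sampling with coupled Markov chains and applications to
statistical mechanics.
\emph{Random Structures Algorithms}, 9:223--252, 1996.

\bibitem{Wilson} D.~B. Wilson.
How to couple from the past using a read-once source of randomness.
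\emph{Random Structures Algorithms}, 16:85--113, 2000.

\end{thebibliography}

\end{document}
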